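# One Spare Unit Suffices: Correlated Rounding for Multi-item Orders under Hard Inventory Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We study correlated rounding for e-commerce fulfillment when inventory limits must hold in every outcome. We are given many orders, each of at most $q$ items, and the probability $u_{tki}$ with which item $i$ of order $t$ should ship from Fulfillment Center (FC) $k$. We seek a random assignment with these marginals in which order $t$ uses FC $k$ with probability at most $\alpha\cdot\max_i u_{tki}$. In addition, no FC may ship more of an item than its planned total, rounded up, plus $\Delta$ spare units.

Ma (2023) achieves $\alpha=1+\ln q$ by rounding each order separately. This controls inventory only in expectation, and can overshoot by the square root of the planned volume. Our main result is that one spare unit suffices for $\alpha=(1+o(1))\ln q$, and two suffice for $\alpha=\ln q+3.4$, for any number of orders, items and FC's. With no spare unit, the best possible guarantee is exactly $q$. Our scheme hides the outcome of Ma's Poisson clocks behind random prices and then rounds its conditional expectation. An integration by parts shows that this conditional expectation always fits in the inventory.

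The scheme yields a polynomial-time $(1+o(1))\ln q$-approximation for fulfilling any known list of orders with one spare unit, with no large-inventory assumption. The leading constant is optimal unless P = NP. Without the spare unit, a factor $q^{\Omega(1)}$ is NP-hard. For orders that arrive over time, we give an online scheme with guarantee $(1+\varepsilon)(1+\ln q)$ that follows any fractional policy up to a logarithmic number of units.

## 1. Introduction

A retailer that receives a multi-item order would like to send it in one box. Whether it can depends on which FC's still hold the items, and hence on how it serves every other order. Fulfillment therefore involves two kinds of coupling. Fixed shipping costs tie together the items of one order, and finite inventories tie together the orders for one item (Xu et al. 2009).

The approach of Jasin and Sinha (2015) captures both in a linear program (LP) and rounds its solution. Each kind of coupling can be rounded well in isolation. Within an order, *correlated rounding* steers the items toward the same few FC's, and Ma (2023) showed that it loses only a factor $1+\ln q$ in boxes. Within an item, *dependent rounding* follows the planned inventory flow to within one unit (Gandhi et al. 2006). The difficulty is to do both, since the first needs positive correlation across items and the second needs negative correlation across orders.

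The guarantees of Jasin and Sinha and of Ma leave inventories to the law of large numbers. An FC that is planned to ship $b$ units of an item may ship $b+\Theta(\sqrt b)$, and the resulting shortages become negligible only as all inventories grow. This says little about slow-moving items, or about settings in which every order must be filled.

This paper shows that the two kinds of rounding can be performed together at the price of one unit of each item per FC, and that this unit cannot be dispensed with.

### 1.1 Correlated Rounding Problem with Inventories

Consider orders $t=1,\ldots,T$, each containing at most $q$ items. A *plan* gives the fraction $u_{tki}$ of item $i$ in order $t$ to be shipped from FC $k$. A rounding scheme assigns every item of every order to an FC, with these fractions as marginal probabilities. As in Ma (2023), it is *$\alpha$-competitive* if order $t$ uses FC $k$ with probability at most $\alpha\cdot y_{tk}$, where $y_{tk}:=\max_i u_{tki}$.

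We add one requirement. The scheme *needs $\Delta$ spare units* if, with probability 1, each FC $k$ ships at most $\lceil\sum_t u_{tki}\rceil+\Delta$ units of each item $i$. We obtain the following guarantees, none of which depends on the number of orders, items or FC's.

| Spare units $\Delta$ | Guarantee $\alpha$ |
|---|---|
| $0$ | $q$, and nothing better is possible |
| $1$ | $\ln q+2\ln\ln(q+2)+O(1)$ |
| $2$ | $\ln q+3.4$ |
| any $\Delta\ge2$ | $1+\ln q+O(1/\Delta)$ |

Even with unlimited inventory, $\alpha=\Omega(\log q)$ is necessary (Ma 2023). Thus the first spare unit changes the order of the best guarantee from linear to logarithmic, and further units do not change it again.

**Implications for fulfillment.** Suppose the orders are known, as in the problem of reassigning a queue of unshipped orders studied by Xu et al. (2009). We give a polynomial-time algorithm that uses one spare unit, pays the LP's variable costs, and pays $(1+o(1))\ln q$ times its fixed costs. It solves the LP once and then one transportation problem per item. We know of no earlier $o(q)$-approximation whose number of spare units is an absolute constant. Details are in **Section 4**.

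When orders must be served on arrival, a different scheme follows any fractional policy with logarithmically many spare units. This is shown in **Section 5**. It removes the $\sqrt b$ error caused by rounding. It does not remove errors in the demand forecast, which the fractional policy must still absorb.

### 1.2 Main Idea behind the New Rounding Scheme and Analysis

In Ma's scheme, each FC opens for each order at a random time. Every item of the order watches the same openings on its own dilated time scale, and takes the first FC that it sees. Few boxes are used because few FC's open early. An item could therefore take *any* FC that opens early at little extra cost, and we use this freedom to respect inventories.

A direct approach would verify Hall's condition in the graph of early openings. In a large network this condition fails somewhere, and each repair can overload another FC. Repairs also distort the marginals.

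We proceed indirectly. Fix an item, draw a random *price* for each FC, and subtract it from all the opening times of that FC. An observer sees only the differences between these altered times within each order. The observer does not know the prices, and so cannot be sure which FC opened first. Let $x_{tk}$ be the observer's posterior probability that it was FC $k$ for order $t$. This fractional assignment has three properties.

First, it has the correct marginals, because it is a conditional expectation of Ma's assignment.

Second, it fits in the inventory. The derivative of the log-posterior with respect to the price of FC $k$ equals the number of orders for which $k$ would be first, minus the planned load of $k$, minus $\Delta$. Integration by parts shows that this derivative has nonpositive posterior mean, *whatever the observer sees*.

Third, the prices are of constant size, so the observer's doubt is mostly confined to FC's that opened soon after the first one. Hence $x$ puts exponentially little weight on late openings.

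Dependent rounding of $x$ then gives an integral assignment with the same three properties.

### 1.3 Further Technical Details and Relationship with Label Cover

- The scheme and its analysis are in **Section 2**. It involves an integral with one dimension per FC, which we do not claim can be evaluated exactly in polynomial time. The algorithm of Section 4 never evaluates it.
- In **Section 3** we show that with no spare unit, a single item can be forced to choose one entire path in a directed acyclic graph. This gives the lower bound $\alpha\ge q$.
- The same construction encodes Label Cover. Consequently, fulfillment with no spare unit is NP-hard to approximate within $q^c$ for some constant $c>0$. With spare units, the logarithmic hardness of Set Cover remains.

### 1.4 Further Related Work

The closest work is Ma (2023), whose clocks are the first step of our scheme. Related clocks appear in Kleinberg and Tardos (2002) and Buchbinder et al. (2013). Amil et al. (2022) study random arrivals with finite inventories using a larger LP, with an error term that decays as the inverse square root of the inventory. Li and Zhang (2026) obtain constant regret for online allocation when each request's fulfillment options are listed explicitly. Chen et al. (2026) treat two-layer networks.

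Our guarantee is in the spirit of Shmoys and Tardos (1993), who allow one extra job per machine but have no fixed costs shared between jobs. Applying discrepancy methods (Beck and Fiala 1981) to whole-order assignments gives an inventory error that grows with $q$. Random sparse graphs are known to support nearly complete assignments (Chen et al. 2015), while sampling edges can destroy all perfect matchings (Goel et al. 2010).

Planting a solution and resampling it from a posterior was used by Mossel et al. (2022) to prove the spread lemma. Our integration by parts is a relative of Tweedie's formula (see Efron 2011). The online scheme adapts the self-balancing walk of Alweiss et al. (2021), and our use of Label Cover follows Dodis and Khanna (1999).

## 2. Formal Specification and Analysis of the Rounding Scheme

**Definition 1 (Problem, Notation, and Terminology).**

- An *instance* has FC's $k=1,\ldots,K$ and orders $t=1,\ldots,T$. Order $t$ is a set $a_t$ of at most $q$ items. The *plan* consists of numbers $u_{tki}\ge0$ with $\sum_k u_{tki}=1$ for all $i\in a_t$.
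- A *box* is a pair $(t,k)$, and $y_{tk}:=\max_{i\in a_t}u_{tki}$. The *planned load* of item $i$ at FC $k$ is $\ell_{ki}:=\sum_{t:\,i\in a_t}u_{tki}$.
- A *rounding scheme* chooses FC's $Z_{ti}$ with $\Pr[Z_{ti}=k]=u_{tki}$. Box $(t,k)$ is *used* if $Z_{ti}=k$ for some $i\in a_t$.
- The scheme is *$\alpha$-competitive* if each box $(t,k)$ is used with probability at most $\alpha y_{tk}$.
- It *needs $\Delta$ spare units* if $|\{t:Z_{ti}=k\}|\le\lceil\ell_{ki}\rceil+\Delta$ for all $k,i$ with probability 1.

We use two known results.

**Dependent rounding** (Gandhi et al. 2006). Values $x_e\in[0,1]$ on the edges of a bipartite graph can be randomly rounded to $\{0,1\}$ so that each edge has mean $x_e$, and each vertex's degree is always the floor or ceiling of its fractional degree.

**The FKG inequality** (in the continuous form of Karlin and Rinott 1980). Suppose a probability density $f$ on $\mathbb R_+^K$ satisfies $f(p\vee p')f(p\wedge p')\ge f(p)f(p')$ for all $p,p'$. Then any two increasing events satisfy $\Pr[A]\Pr[B]\le\Pr[A\cap B]$.

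Fix an integer $\Delta\ge1$.

> **Algorithm 1 (Rounding Scheme with $\Delta$ Spare Units)**
>
> For each box with $y_{tk}>0$, draw an independent Exponential $E_{tk}$ of rate $y_{tk}$. Then do the following for each item $i$, on the pairs $(t,k)$ with $u_{tki}>0$.
>
> 1. Set $X_{tk}\leftarrow(y_{tk}/u_{tki})E_{tk}$.
> 2. For each FC $k$, draw a fresh independent Exponential price $P_k$ of rate $\Delta$.
> 3. Set $V_{tk}\leftarrow(X_{tk}-P_k)-\min_l(X_{tl}-P_l)$.
> 4. Set $x_{tk}\leftarrow\Pr[\,k=\arg\min_l X_{tl}\mid V\,]$, where $V$ is this item's entire array $(V_{tk})$.
> 5. Obtain $(Z_{ti})_t$ by dependent rounding of $x$, using fresh randomness.

The next three lemmas concern one item, so we drop the index $i$. Sums and minima over FC's for order $t$ range over those with $u_{tk}>0$. The times $X_{tk}$ are independent Exponentials of rates $u_{tk}$.

Let $W_t:=\min_kX_{tk}$ and $G_{tk}:=X_{tk}-W_t$. Memorylessness gives three facts. The variable $W_t$ is Exponential of rate 1 and independent of the gaps $(G_{tk})_k$. FC $k$ is first with probability $u_{tk}$. Given which FC is first, the other gaps $G_{tl}$ are independent Exponentials of rates $u_{tl}$.

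For $p\in\mathbb R^K_+$ define
$$\theta_t(p):=\min_k\,(V_{tk}+p_k).$$
Since $\min_kV_{tk}=0$, we have $\theta_t(p)\ge0$. Step 3 gives
$$G_{tk}=V_{tk}+P_k-\theta_t(P),\qquad \theta_t(P)=\max_l\,(P_l-G_{tl}).\tag{1}$$

### 2.1 Marginals and Inventories

We first compute what the observer knows about the prices. The log-posterior turns out to be the dual objective of a transportation problem with costs $V_{tk}$ and capacities $\ell_k+\Delta$.

**Lemma 1.** *Given $V$, the price vector $P$ has density on $\mathbb R_+^K$ proportional to $e^{H(p)}$, where*
$$H(p):=\sum_t\theta_t(p)-\sum_k(\ell_k+\Delta)p_k.$$

*Proof of Lemma 1.* Fix an order $t$ and a reference FC $r$ with $u_{tr}>0$. Write $d_r=0$. The differences $(X_{tk}-X_{tr})_{k\ne r}$ have density
$$\int_{-\min_kd_k}^\infty\ \prod_k u_{tk}e^{-u_{tk}(d_k+z)}\,dz=\Big(\prod_ku_{tk}\Big)\exp\Big(\min_kd_k-\sum_ku_{tk}d_k\Big),$$
where we used $\sum_ku_{tk}=1$. The right side is unchanged when a constant is added to all the $d_k$.

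Observing $(V_{tk})_k$ is equivalent to observing the differences $V_{tk}-V_{tr}$. Given $P=p$, these are the differences $X_{tk}-X_{tr}$ translated by $p_r-p_k$. Their likelihood is therefore the expression above at $d_k=V_{tk}+p_k$. As a function of $p$, it is proportional to $\exp(\theta_t(p)-\sum_ku_{tk}p_k)$.

Orders are independent given $P$. Multiplying their likelihoods by the prior density, which is proportional to $\exp(-\Delta\sum_kp_k)$, completes the proof. ∎

The next lemma is the reason for the construction. The true first openings can overload an FC by a large amount, but their conditional expectation never does.

**Lemma 2.** *We have $\sum_kx_{tk}=1$ and $\mathbb E[x_{tk}]=u_{tk}$. With probability 1, $\sum_tx_{tk}\le\ell_k+\Delta$ for every $k$.*

*Proof of Lemma 2.* The first claim is immediate. The second holds because $\mathbb E[x_{tk}]$ is the probability that $k$ is first for order $t$.

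For the last claim, fix $V$. Let $N_k(p)$ be the number of orders $t$ for which $k$ attains the minimum in $\theta_t(p)$. Ties occur only on a null set of $p$. By (1),
$$\sum_tx_{tk}=\mathbb E[N_k(P)\mid V].$$

The function $H$ is continuous and piecewise linear, with $\partial H/\partial p_k=N_k(p)-\ell_k-\Delta$ almost everywhere. Since $\theta_t(p)\le\sum_ku_{tk}(V_{tk}+p_k)$, we also have $H(p)\le\text{const}-\Delta\sum_kp_k$. Hence, for almost every choice of the other coordinates,
$$\int_0^\infty\big(N_k(p)-\ell_k-\Delta\big)e^{H(p)}\,dp_k=\Big[e^{H(p)}\Big]_{p_k=0}^{p_k=\infty}\le0.$$
Integrating over the other coordinates and applying Lemma 1 gives $\mathbb E[N_k(P)\mid V]\le\ell_k+\Delta$. ∎

### 2.2 Number of Boxes

It remains to show that an item rarely takes an FC that opened late. Let $W,\xi,\xi'$ be independent Exponentials of rates $1,\Delta,\Delta$, and define
$$Q(s):=\Pr[W+\xi+\xi'>s],\qquad \rho_\Delta(s):=\Big(1+\frac3\Delta+\frac1{\Delta^2}\Big)Q(s).$$

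The weight $x_{tk}$ depends on the clocks of all orders, so it is awkward to bound directly. We dominate it by the posterior probability of an increasing event. The FKG inequality then reduces the question to one about the prices and the clocks of order $t$ alone.

**Lemma 3.** *For all $t,k$ and $s\ge0$, we have $\mathbb E\big[x_{tk}\mathbf 1\{X_{tk}>s\}\big]\le\rho_\Delta(s)\,u_{tk}$.*

*Proof of Lemma 3.* Condition on $V$ and $W_t$. Since $W_t$ is independent of $(V,P)$, the prices still have the density of Lemma 1. Each $\theta_t$ is supermodular, because
$$\theta_t(p\wedge p')=\min\{\theta_t(p),\theta_t(p')\},\qquad\theta_t(p\vee p')\ge\max\{\theta_t(p),\theta_t(p')\}.$$
The other terms of $H$ are linear, so the FKG inequality applies.

Consider the events
$$A:=\{\theta_t(P)\ge V_{tk}\},\qquad B:=\{W_t+V_{tk}+P_k>s\},$$
both increasing in $P$. If $k$ is first for order $t$, then $\theta_t(P)=V_{tk}+P_k$ and $A$ occurs. Thus $x_{tk}\le\Pr[A\mid V,W_t]$. By (1) and $\theta_t(P)\ge0$, the event $X_{tk}>s$ implies $B$. Therefore
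$$\mathbb E\big[x_{tk}\mathbf 1\{X_{tk}>s\}\mid V,W_t\big]\le\Pr[A\mid V,W_t]\,\Pr[B\mid V,W_t]\le\Pr[A\cap B\mid V,W_t].$$
It suffices to bound the unconditional probability of $A\cap B$.

Drop the index $t$, and let $Y:=\max_{l\ne k}(P_l-G_l)$, or $-\infty$ if there is no other FC. By (1),
$$A=\{G_k\le P_k\},\qquad B=\{W+\max(P_k,\,G_k+Y)>s\}.$$
Hence $A\cap B\subseteq C_1\cup C_2$, where
$$C_1:=\{G_k\le P_k,\ W+P_k>s\},\qquad C_2:=\{G_k\le P_k,\ W+G_k\le s,\ Y>s-W-G_k\}.$$
The gap $G_k$ has an atom of mass $u_k$ at 0, and density at most $u_k$ on $(0,\infty)$.

For $C_1$, this gives
$$\Pr[C_1]\le u_k\,\mathbb E\big[(1+P_k)\mathbf 1\{W+P_k>s\}\big]\le u_k\Big(1+\frac1\Delta\Big)Q(s).$$
Here we used that $z\cdot\Delta e^{-\Delta z}$ is $1/\Delta$ times the density of $\xi+\xi'$.

For $C_2$, let $z\ge0$, and condition on $G_k$ and on which FC is first. An FC $l\ne k$ that is not first has $P_l-G_l>z$ with probability at most $\int_0^\infty u_le^{-\Delta(z+g)}dg=u_le^{-\Delta z}/\Delta$. If it is first, this probability is $e^{-\Delta z}$. A union bound gives
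$$\Pr[Y>z\mid G_k=0]\le\frac1\Delta\Pr[\xi>z],\qquad \Pr[Y>z\mid G_k=g]\le\Big(1+\frac1\Delta\Big)\Pr[\xi>z]\quad(g>0).$$
The pair $(G_k,Y)$ is independent of $(W,P_k)$, and $\Pr[P_k\ge g]=e^{-\Delta g}$. Thus
$$\Pr[C_2]\le\frac{u_k}\Delta\Pr[W+\xi>s]+u_k\Big(1+\frac1\Delta\Big)\int_0^\infty e^{-\Delta g}\Pr[W+g+\xi>s]\,dg\le u_k\Big(\frac2\Delta+\frac1{\Delta^2}\Big)Q(s).$$
Adding the two bounds completes the proof. ∎

We can now prove the main result. A used box either opened early, which is unlikely when $y_{tk}$ is small, or was taken late by one of at most $q$ items.

**Theorem 1.** *Algorithm 1 is a rounding scheme that needs $\Delta$ spare units. It is $\alpha_\Delta(q)$-competitive, where $\alpha_\Delta(q):=\min_{s\ge0}\{s+q\rho_\Delta(s)\}$. Moreover,*
$$\alpha_1(q)\le\ln q+2\ln\ln(q+2)+O(1),\qquad\alpha_2(q)\le\ln q+3.4,$$
*and $\alpha_\Delta(q)\le1+\ln q+O(1/\Delta)$ for all $\Delta\ge2$.*

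*Proof of Theorem 1.* By Lemma 2, dependent rounding assigns item $i$ of each order to exactly one FC, with $\Pr[Z_{ti}=k]=u_{tki}$. It assigns at most $\lceil\ell_{ki}+\Delta\rceil=\lceil\ell_{ki}\rceil+\Delta$ units to FC $k$.

Every item's dilated time is at least $E_{tk}$. Since Step 5 uses fresh randomness, Lemma 3 gives
$$\Pr[Z_{ti}=k,\ E_{tk}>s]\le\rho_\Delta(s)\,u_{tki}.\tag{2}$$
Hence box $(t,k)$ is used with probability at most
$$\Pr[E_{tk}\le s]+\sum_{i\in a_t}\rho_\Delta(s)u_{tki}\le\big(s+q\rho_\Delta(s)\big)y_{tk}.$$

For $\Delta=1$ we have $\rho_1(s)=5(1+s+s^2/2)e^{-s}$. Taking $s=\ln q+2\ln\ln(q+2)$ makes $q\rho_1(s)=O(1)$.

For $\Delta\ge2$ we have $Q(s)\le e^{-s}\,\mathbb E[e^{\xi+\xi'}]$. So $\rho_\Delta(s)\le C_\Delta e^{-s}$, where
$$C_\Delta:=\Big(1+\frac3\Delta+\frac1{\Delta^2}\Big)\Big(\frac\Delta{\Delta-1}\Big)^2.$$
Taking $s=\ln(C_\Delta q)$ gives $\alpha_\Delta(q)\le1+\ln q+\ln C_\Delta$. Finally, $C_2=11$ and $C_\Delta=1+O(1/\Delta)$. ∎

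**Remark 1.** As $\Delta\to\infty$ the prices vanish, and our guarantee tends to the $1+\ln q$ of Ma (2023). For finite $\Delta$, the proof never takes a union bound over FC's or over sets of FC's. This is why the size of the network does not appear.

## 3. Connections with Route Selection

We now show that the spare unit is necessary. When supply exactly equals demand, moving one unit of an item can force a long chain of other moves. The following problem describes the choices that such chains can encode.

**Problem 1 (Route Selection).** There is a set of weighted *labels*. Each item has a directed acyclic graph with a source and a sink, and each arc carries a label. No label occurs twice in one graph, and each label occurs in at most $q$ graphs. The goal is to choose one source–sink path per item so as to minimize the total weight of the labels that appear on some chosen path.

**Lemma 4.** *From an instance of Route Selection, one can construct in polynomial time orders of size at most $q$, integer stocks, a set of permitted boxes, and a permitted box $(t_\beta,k_\beta)$ for each label $\beta$, with the following properties.*

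1. *Plans that use only permitted boxes and respect the stocks correspond to choices of one unit source–sink flow per item. Every such plan exhausts the stocks, and integral plans correspond to paths.*
2. *The amount of item $i$ in box $(t_\beta,k_\beta)$ equals the flow on the arc of item $i$ labeled $\beta$.*

*Proof of Lemma 4.* Create an order $t_\beta$ and an FC $k_\beta$ for each label $\beta$. Create an FC $h_{i\nu}$, holding only item $i$, for each node $\nu$ in the graph of item $i$. For each arc $(\nu,\nu')$ of item $i$, with label $\beta$, do the following.

- Add item $i$ to order $t_\beta$, and permit this order to use $k_\beta$ and $h_{i\nu'}$.
- Create an order $t_{i\beta}$ for item $i$ alone, and permit it to use $k_\beta$ and $h_{i\nu}$.
- Stock one unit of item $i$ at $k_\beta$.

The stock at $h_{i\nu}$ is the in-degree of $\nu$, increased by 1 at the source and decreased by 1 at the sink.

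The supply and the demand of item $i$ both equal twice its number of arcs. A plan that respects the stocks must therefore exhaust them. Suppose $t_\beta$ takes an amount $\varphi$ of item $i$ from $k_\beta$. Then it takes $1-\varphi$ from $h_{i\nu'}$. Order $t_{i\beta}$ must take the remaining $1-\varphi$ from $k_\beta$, and so takes $\varphi$ from $h_{i\nu}$.

The load of $h_{i\nu}$ is thus the in-degree of $\nu$, plus the flow $\varphi$ out of $\nu$, minus the flow into $\nu$. These loads equal the stocks exactly when $\varphi$ is a unit source–sink flow. ∎

### 3.1 Negative Result for Rounding Schemes

Without a spare unit, nothing improves on rounding the items separately.

**Theorem 2.** *The best guarantee of a rounding scheme that needs no spare units is exactly $q$.*

*Proof of Theorem 2.* Applying dependent rounding to each item separately needs no spare units. It uses box $(t,k)$ with probability at most $\sum_{i\in a_t}u_{tki}\le qy_{tk}$.

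For the lower bound, take $q$ items and the labels $\beta\in\{1,\ldots,d\}^q$. The graph of item $i$ consists of $d$ internally disjoint source–sink paths. Path $j$ has one arc for each label with $\beta_i=j$. Send flow $1/d$ along every path, and take the corresponding plan from Lemma 4. Then $y_{t_\beta k_\beta}=1/d$ for all $\beta$.

The planned loads equal the integer stocks, so a scheme with no spare units must choose one path per item. Any such choice uses a fraction $1-(1-1/d)^q$ of the boxes $(t_\beta,k_\beta)$. Averaging over these boxes gives
$$\alpha\ge d\big(1-(1-1/d)^q\big),$$
which tends to $q$ as $d\to\infty$. ∎

## 4. Rounding Scheme Applied to a Known List of Orders

**Problem definition.** We are given orders $a_1,\ldots,a_T$ and an integer stock $b_{ki}$ of each item at each FC. Using box $(t,k)$ costs $c^{\rm fixed}_{tk}\ge0$, and placing item $i$ in it costs a further $c^{\rm unit}_{tki}\ge0$. There may be a null FC with unlimited stock and no fixed cost, whose unit costs represent shortages. We must assign every item of every order at minimum total cost. Let $\mathsf{OPT}$ be the optimum *without* spare units.

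**LP benchmark.** The following is the LP of Jasin and Sinha (2015), written for a known list of orders. Its value is at most $\mathsf{OPT}$.
$$\begin{aligned}\min\ &\sum_{t,k}c^{\rm fixed}_{tk}y_{tk}+\sum_{t,k}\sum_{i\in a_t}c^{\rm unit}_{tki}u_{tki}\\ \text{s.t. }&\sum_{t:\,i\in a_t}u_{tki}\le b_{ki}&&\forall k,i\\&\sum_ku_{tki}=1&&\forall t,\ i\in a_t\\&y_{tk}\ge u_{tki}\ge0&&\forall t,k,\ i\in a_t.\end{aligned}$$
Fix an optimal solution with $y_{tk}=\max_iu_{tki}$. Let $F$ and $U$ be the first and second sums in its objective.

**Fulfillment algorithm and guarantee.** Once costs are known, the posterior is needed only in the analysis. It shows that a cheap assignment exists for each item, and a transportation problem finds one that is at least as cheap.

> **Algorithm 2 (Fulfillment with $\Delta$ Spare Units, with parameter $s$)**
>
> 1. Solve the LP.
> 2. Declare each box $(t,k)$ *open* independently with probability $\min\{1,sy_{tk}\}$.
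> 3. For each item $i$, find a minimum-cost assignment of its orders to FC's with capacities $b_{ki}+\Delta$. Allow only pairs with $u_{tki}>0$. Charge $c^{\rm unit}_{tki}$ for an open box, and $c^{\rm unit}_{tki}+c^{\rm fixed}_{tk}$ for any other box.

**Theorem 3.** *Algorithm 2 runs in polynomial time. It ships at most $b_{ki}+\Delta$ units of item $i$ from FC $k$, and none if $b_{ki}=0$. Its expected cost is at most*
$$\big(s+q\rho_\Delta(s)\big)F+U.$$
*In particular, one spare unit suffices for expected cost $(1+o(1))\ln q\cdot\mathsf{OPT}$, and two suffice for $(\ln q+3.4)\cdot\mathsf{OPT}$.*

*Proof of Theorem 3.* Step 3 is a transportation problem, so it has an integral optimum that can be found in polynomial time. The claims about inventory hold by construction.

The total cost is at most the fixed cost of all open boxes plus the sum of the optimal values in Step 3. The first term has expectation at most $sF$.

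For the second term, run Algorithm 1 on the plan $u$. Since $\Pr[E_{tk}\le s]\le\min\{1,sy_{tk}\}$, we can couple the two algorithms so that every box with $E_{tk}\le s$ is open. By Theorem 1, the assignment $Z$ is feasible for Step 3. By its marginals and (2), the expected sum of the optimal values is at most
$$\sum_{t,k}\sum_{i\in a_t}\big(c^{\rm unit}_{tki}+\rho_\Delta(s)c^{\rm fixed}_{tk}\big)u_{tki}\le U+q\rho_\Delta(s)F.$$
The final claims follow from the choices of $s$ in the proof of Theorem 1. ∎

**Remark 2.** If spare units are unavailable, we can run Algorithm 2 with $\Delta=1$ and cancel one unit wherever the stock is overdrawn. Let $b_{\min}$ be the smallest positive stock. In every outcome, at most a fraction $1/(b_{\min}+1)$ of the assigned units is cancelled. Rounding orders independently can lose a fraction of order $1/\sqrt{b_{\min}}$.

Theorem 3 is tight in two ways. First, a single order with unlimited stock and prohibitive unit costs on some item–FC pairs encodes Set Cover. No number of spare units therefore permits a factor $(1-\varepsilon)\ln q$ unless P = NP (Dinur and Steurer 2014; see also Ma 2023). Second, the spare unit cannot be removed by using a different LP or a different algorithm.

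**Proposition 1.** *There is a constant $c>0$ such that, for every sufficiently large $q$, approximating $\mathsf{OPT}$ within a factor $q^c$ without spare units is NP-hard.*

*Proof of Proposition 1.* A Label Cover instance is a biregular bipartite graph with sides $\mathcal L,\mathcal R$. Each edge $e=(v,w)$ has a map $\pi_e$ from the values of $v$ to the values of $w$. The edge is satisfied if $\pi_e$ maps the value given to $v$ to the value given to $w$.

We use the following consequence of the PCP theorem and parallel repetition (Raz 1998; Feige 1998). There is $\eta>0$ such that for every $r$, on instances with degrees at most $5^r$, it is NP-hard to distinguish full satisfiability from the case where at most a fraction $2^{-\eta r}$ of the edges can be satisfied. Take $r=\lfloor\log_5q\rfloor$.

We build a Route Selection instance. Its labels are the pairs (vertex, value), with weight $1/|\mathcal L|$ on the left and $1/|\mathcal R|$ on the right. Each edge $e=(v,w)$ is an item. Its graph has a middle node for each value $\tau$ in the image of $\pi_e$. For each value $\sigma$ of $v$, an arc labeled $(v,\sigma)$ goes from the source to node $\pi_e(\sigma)$. An arc labeled $(w,\tau)$ goes from node $\tau$ to the sink. Each label occurs in at most $5^r\le q$ graphs, and at most once in each.

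A satisfying assignment gives routes of total weight 2. Conversely, suppose there are routes of total weight $C$. Let $S_v$ be the set of values $\sigma$ for which label $(v,\sigma)$ is used. By biregularity, $|S_v|+|S_w|$ has average $C$ over the edges. At least half of the edges thus have $|S_v|+|S_w|\le2C$, and hence $|S_v||S_w|\le C^2$. Every edge has a satisfying pair in $S_v\times S_w$. Choosing values uniformly from these sets satisfies an expected fraction at least $1/(2C^2)$ of the edges. In the unsatisfiable case, therefore, $C\ge2^{(\eta r-1)/2}$.

Now apply Lemma 4. Give box $(t_\beta,k_\beta)$ the weight of $\beta$ as its fixed cost, and make the other permitted boxes free. Give every other box, and every shortage, a cost exceeding the total weight of all labels. The fulfillment optimum then equals the Route Selection optimum. The gap between the two cases is at least $2^{(\eta r-3)/2}$, which exceeds $q^c$ for a suitable $c>0$ and all large $q$. ∎

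## 5. Online Rounding Applied to Dynamic Fulfillment

Algorithm 1 looks at all orders at once. We now require each order to be assigned as soon as it and its part of the plan are revealed. The plan is arbitrary, but may not depend on our random choices.

We use the single-order scheme of Ma (2023, Theorem 1) as a subroutine. Given marginals $v_{ki}$ for at most $q$ items, it realizes them in time $O(qK)$ and uses FC $k$ with probability at most $(1+\ln q)\max_iv_{ki}$. Before calling it, we tilt each item's marginals slightly away from the FC's that have been overused.

Fix $\varepsilon,\delta\in(0,1]$, and set
$$M:=\frac{16}\varepsilon\ln\frac{16}{\varepsilon\delta},\qquad\gamma:=\frac\varepsilon{2M}\le\frac12.$$
For a probability vector $u$, let $L(u):=\operatorname{diag}(u)-uu^\top$. Let $e_k$ denote the $k$-th unit vector.

> **Algorithm 3 (Online Rounding Scheme)**
>
> Each item keeps a vector $w\in\mathbb R^K$, initially 0. When an order arrives:
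>
> 1. For each of its items, with plan vector $u$, let $\bar w$ be $w$ with every coordinate clipped to $[-M,M]$. Set $v\leftarrow u-\gamma L(u)\bar w$.
> 2. Apply Ma's scheme to the vectors $v$, using fresh randomness.
> 3. For each item, with assigned FC $Z$, set $w\leftarrow(I-\gamma L(u))w+e_Z-v$.

The update in Step 3 is linear in $w$, apart from noise of mean zero. Its contraction cancels the variance added by that noise, so $w$ stays small over any horizon. Clipping is rarely active, so $w$ stays close to the true inventory error.

**Theorem 4.** *Algorithm 3 takes time $O(qK)$ per order and has the following properties.*

1. *Each box $(t,k)$ is used with probability at most $(1+\varepsilon)(1+\ln q)y_{tk}$.*
2. *For all $t,k,i$, we have $|\Pr[Z_{ti}=k]-u_{tki}|\le\delta u_{tki}$.*
3. *After any fixed number of orders, let $n_{ki}$ and $\ell_{ki}$ be the assigned and planned loads so far. Then $\mathbb E\big[(|n_{ki}-\ell_{ki}|-M)^+\big]\le\delta(1+\ell_{ki})$.*

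*Proof of Theorem 4.* We have
$$(L(u)z)_k=u_k\Big(z_k-\sum_lu_lz_l\Big),\tag{3}$$
which gives the running time. It also shows that $v$ sums to 1 and that $|v_k-u_k|\le2\gamma Mu_k=\varepsilon u_k$. Property 1 follows from Ma's guarantee.

Now fix an item. We show by induction over its orders that
$$\mathbb E\big[e^{\lambda\cdot w}\big]\le\exp\big(2\|\lambda\|_2^2/\gamma\big)\qquad\text{whenever }\|\lambda\|_\infty\le1/2.\tag{4}$$
Write $L=L(u)$, and note that $\lambda^\top L\lambda$ is the variance of $\lambda_k$ when $k$ is drawn from $u$. Since $v\le2u$, the variance under $v$ is at most $2\lambda^\top L\lambda$. The inequality $e^z\le1+z+z^2$ for $|z|\le1$ then gives
$$\mathbb E\big[e^{\lambda\cdot(e_Z-v)}\mid\text{past}\big]\le\exp(2\lambda^\top L\lambda).$$

Let $\lambda':=(I-\gamma L)\lambda$. The matrix $I-\gamma L$ is symmetric and stochastic, so $\|\lambda'\|_\infty\le1/2$. Since $0\preceq\gamma L\preceq I$, we also have $\|\lambda'\|_2^2\le\|\lambda\|_2^2-\gamma\lambda^\top L\lambda$. Applying (4) to $\lambda'$ and the old vector $w$ now gives (4) for $\lambda$ and the new one.

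Take $\lambda=\pm\mu e_k$ with $\mu=\varepsilon/8$, so that the right side of (4) is $e^{\mu M/2}$. The clipped-off part $z:=w-\bar w$ then satisfies, at every step,
$$\mathbb E|z_k|=\mathbb E\big[(|w_k|-M)^+\big]\le\frac2\mu e^{-\mu M}e^{\mu M/2}=\delta.$$
By (3), it follows that
$$\mathbb E\,|\gamma(Lz)_k|\le2\gamma\delta u_k\le\delta u_k.\tag{5}$$

Step 3 preserves $\mathbb E[w]=0$. Hence $\mathbb E[v]-u=\gamma L\,\mathbb E[z]$, and (5) gives Property 2.

Finally, let $D$ be the vector of assigned loads minus planned loads. Each order changes $D$ by $e_Z-u$, and therefore changes $D-w$ by $\gamma Lz$. Summing (5) over the orders gives $\mathbb E|D_k-w_k|\le\delta\ell_k$. Together with $\mathbb E[(|w_k|-M)^+]\le\delta$, this proves Property 3. ∎

A *fractional policy* chooses the plan for each order from the orders seen so far, never exceeds the stocks $b_{ki}$, and pays the LP objective of Section 4. Every ordinary policy is a fractional policy, and finding the best fractional policy is a convex problem.

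**Corollary 1 (of Theorem 4).** *For any exogenous demand process, a fractional policy with expected fixed cost $F$ and unit cost $U$ can be implemented online with expected cost at most*
$$(1+\varepsilon)(1+\ln q)F+(1+\delta)U,$$
*plus the cost of additional shortages. With $\lceil M\rceil$ spare units, the expected additional shortage of item $i$ at FC $k$ is at most $\delta(1+b_{ki})$ units. With none, it is at most $M+\delta(1+b_{ki})$ units.*

*Proof of Corollary 1.* Run the fractional policy on its own fractional inventory, and pass its plan to Algorithm 3. If an item is assigned to an FC that has run out, leave it unfilled, but update $w$ as usual. Conditional on the demand and on the policy's own randomness, the plan is fixed and $\ell_{ki}\le b_{ki}$. Theorem 4 then gives all three bounds. ∎

Let $b$ be the largest stock at a non-null FC, and take $\delta=1/(1+b)$. For fixed $\varepsilon$, rounding then causes $O(\log(2+b))$ units of expected shortage per item and FC, with no spare units at all.

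## 6. Conclusion

Correlated rounding for multi-item orders does not have to rely on large inventories. One spare unit per item and FC gives exact marginals, hard inventory limits and a logarithmic guarantee at the same time. Without that unit, the best guarantee is $q$. The same threshold separates logarithmic approximability from polynomial hardness for a known list of orders, and logarithmically many spare units suffice to follow a fractional policy online.

Several questions remain. We do not know whether the $\ln\ln q$ term is necessary when $\Delta=1$. Our hardness result uses unequal fixed costs, so it leaves open the case of no spare units when all boxes cost the same. Finally, our constants are not tuned for small orders, and we have not tested the algorithms numerically.
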